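\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Loss}{\operatorname{Loss}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{\textbf{Logarithmic Regret on Almost Every POMDP with Gaussian Rewards}}
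\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study adaptive allocation when the rewards are driven by a hidden Markov chain whose transitions depend on the arm played. This is an average-reward partially observable Markov decision process (POMDP), and we measure regret against the best policy that knows its parameters. For continuous families of POMDPs the best known regret bounds are of order $\sqrt T$. We show that, for Gaussian rewards and any numbers of states, arms and signals, a single allocation rule has regret $O(\log T)$ on Lebesgue almost every instance. The rule knows nothing about the transitions, the signal distributions or the mean rewards. The rate is optimal on almost every instance that has an idle arm, and no rule attains it on all instances. The main tool is a curvature inequality for the optimal gain. It implies that planning with an estimated model has quadratic loss at almost every parameter, with no margin condition and no mixing assumption on the controlled belief process. The same method gives regret $O(\log^{3+\epsilon}T)$ on almost every POMDP with a known finite observation model of full rank.
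\end{abstract}

\section{Introduction}

A player has $K$ arms, and her rewards depend on the state of a finite Markov chain that she never sees. The arm played in a round determines the law of the reward given the state, the matrix that moves the state, and the law of a side signal. None of these is known. She competes with a player who knows all of them and receives the same kind of observations.

In the theory of \citet{LR}, and in its extensions to rested Markovian rewards by \citet{AVW} and \citet{Moulos}, logarithmic regret comes from a gap. The best arms are the same for all parameters near the true one, so a moderately accurate estimate gives an exactly optimal decision. This mechanism is absent from our problem. The optimal arm depends on the posterior law of the hidden state, which ranges over a continuum. Arbitrarily close calls can occur at a positive rate, and an arbitrarily small change in the parameter can change the optimal policy. The usual perturbation bounds charge $\varepsilon$ per round for an estimation error $\varepsilon$, and lead to regret $\sqrt T$. We show that at almost every parameter the charge is only $\varepsilon^2$, and that the regret is logarithmic after all.

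\subsection{Contributions}

\begin{enumerate}
\item We give an allocation rule with regret $O(\log T)$ on almost every POMDP with Gaussian rewards, Theorem~\ref{thm:main}. There is no restriction on the numbers of states, arms and signals. The rule needs no bound on the means, the mixing time or the conditioning of the model.

\item We prove a curvature inequality, Lemma~\ref{lem:curv}, which bounds the loss of a policy planned for a wrong parameter by second differences of the optimal gain. It yields quadratic loss at almost every parameter, Theorem~\ref{thm:quad}.

\item We show that the order $\log T$ cannot be improved on almost every instance with an idle arm, and that ``almost every'' cannot be replaced by ``every'' in Theorem~\ref{thm:main}, Proposition~\ref{prop:lower}.

\item For finite observation alphabets with a known observation model of full rank, we obtain regret $O(\log^{3+\epsilon}T)$ on almost every instance, Theorem~\ref{thm:finite}.
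\end{enumerate}

\subsection{Motivation}

\citet{Moulos} presents Markovian rewards as a step toward a theory that connects stochastic bandits, controlled Markov chains and non-stationary bandits. Our model has the features of all three. Only the played arm yields a reward, the play moves the state, and the value of an arm changes while it is not played. Examples are a channel whose congestion depends on how it is used, and a user whose interest is altered by what is recommended. The question is whether the logarithmic price of learning survives at this level of generality.

\subsection{Related Work}

Logarithmic regret with the optimal constant is known for rested Markovian arms \citep{AVW,Moulos}, for observed controlled chains with finitely many candidate policies \citep{ATA,GL}, and for finite ergodic and communicating decision processes \citep{BK,Boone}. In each case the benchmark comes from a finite set of policies. The same holds for \citet{Hira}, who treat hidden states but compete with the best single arm.

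Against the optimal belief-based policy, \citet{Ortner} obtain regret $\tilde O(\sqrt T)$ for restless bandits. \citet{Zhou} and \citet{Xiong} obtain $\tilde O(T^{2/3})$ for regime switching bandits and for POMDPs. The closest results are those of \citet{RussoA}, with regret $O(\sqrt{T\log T})$ when the finite observation model is known, and \citet{RussoB}, with regret $\tilde O(\sqrt T)$ when it is not. The logarithmic bound of \citet{JJN} requires a finite parameter set. The $\sqrt T$ bounds are uniform over well-conditioned classes of models, while ours are instance-dependent. We know of no earlier polylogarithmic bound against the optimal policy for a continuous family of general POMDPs. In contextual bandits such rates are obtained by assuming a margin condition \citep{GZ}, which we do not assume.

Several ingredients of our proofs are borrowed. Testing before exploiting follows \citet{ATA} and \citet{GL}, and subsidizing an arm follows \citet{Whittle}. The optimality equation and the stability of the filter are classical \citep{Platzman,LM}. Likelihood bounds on a net go back to \citet{LeCam}. Likelihood confidence sets for POMDPs appear in \citet{Liu}, and two-step likelihood windows in \citet{Zhang}. The sliding paraboloid argument comes from elliptic equations \citep{CC,Savin}, and our comparison of variances across dyadic scales resembles that of \citet{PU}.

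\section{Problem Formulation}

\subsection{Controlled Hidden Markovian Rewards}

Fix known integers $m\ge1$, $K\ge2$ and $q\ge1$. Arm $a\in[K]$ has a parameter $\theta_a=(\mu_a,P_a,W_a)$, where $\mu_a\in\R^m$, and $P_a,W_a$ are stochastic matrices of sizes $m\times m$ and $m\times q$. Suppose that arm $A_t=a$ is played while the hidden state is $X_t\in[m]$. The player receives $Y_t\sim N(\mu_a(X_t),1)$. Independently, the state moves to $X_{t+1}\sim P_a(X_t,\cdot)$ and a signal $O_t\sim W_a(X_{t+1},\cdot)$ is emitted. The player observes $Z_t=(Y_t,O_t)$. When $q=1$ she sees rewards only.

An \emph{allocation rule} chooses $A_t$ from the history $H_{t-1}=(A_s,Z_s)_{s<t}$. We write $N_a(T)$ for the number of plays of $a$ up to time $T$. We take $X_1$ to be uniform. By \eqref{eq:init} below, our upper bounds then hold for every initial distribution.

After deleting the last column of each matrix, the configurations with positive matrix entries form an open convex set $\Theta\subset\R^d$, where $d=Km(m+q-1)$. The other configurations form a null set. ``Almost every'' refers to Lebesgue measure. For $B\subseteq[K]$ we write $\theta_B=(\theta_a)_{a\in B}\in\R^{d_B}$. A parameter is \emph{separated} if each of its vectors $\mu_a$ has distinct entries.

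Let $\varphi$ be the standard normal density. For a parameter $\lambda$ with components $(\mu_a,P_a,W_a)$ and for $z=(y,o)$, put
\[
M^\lambda_{a,z}(x,x')=\varphi(y-\mu_a(x))\,P_a(x,x')\,W_a(x',o).
\]
If the state has law $b$ and $a$ is played, then $Z$ has density $p_\lambda(z\mid b,a)=bM^\lambda_{a,z}\mathbf 1$. The next state has posterior law $bM^\lambda_{a,z}/p_\lambda(z\mid b,a)$, and $T^a_\lambda h(b)$ denotes the expectation of a function $h$ at this posterior. Iterating the update from the uniform law gives the \emph{belief} $b^\lambda(H)$. We put $b^\lambda_t=b^\lambda(H_{t-1})$.

All constants $C,c>0$, and those hidden in $O(\cdot)$, may depend on a compact set of parameters under discussion. They never depend on the time, the history or the rule. If $\kappa\in(0,1)$ is a lower bound on the matrix entries in that compact set, then the uniform law and all posteriors lie in
\[
\cP=\{b: b(x)\ge\kappa^2\text{ for all }x\}.
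\]

\subsection{Regret Minimization}

\begin{lemma}[Optimality equation]\label{lem:acoe}
For $\lambda\in\Theta$ and nonempty $B\subseteq[K]$ there are a number $g^B(\lambda)$ and a function $h^B_\lambda$ on the open simplex, both depending only on $\lambda_B$, such that the gaps
\[
\Delta^B_\lambda(b,a)=g^B(\lambda)+h^B_\lambda(b)-b\cdot\mu_a-T^a_\lambda h^B_\lambda(b)
\]
satisfy $\min_{a\in B}\Delta^B_\lambda(b,a)=0$. The function $h^B_\lambda$ vanishes at the uniform law. It is bounded and Lipschitz on $\cP$, uniformly over compact sets of parameters.
\end{lemma}

We fix one such solution for each $\lambda_B$. Telescoping shows that, for every rule, every initial law in $\cP$ and every bounded stopping time $\sigma$,
\begin{equation}\label{eq:tele}
\E_\lambda\sum_{t\le\sigma}Y_t=g^B(\lambda)\,\E_\lambda\sigma-\E_\lambda\sum_{t\le\sigma}\Delta^B_\lambda(b^\lambda_t,A_t)+O(1).
\end{equation}
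So $g^B$ is the optimal gain with arms in $B$. It is attained by the policy $\pi^B_\lambda$ that plays the first arm of $B$ with zero gap at the belief $b^\lambda_t$. We set $g=g^{[K]}$ and $g^\emptyset=-\infty$. The \emph{regret} is
\[
R_\theta(T)=Tg(\theta)-\E_\theta\sum_{t\le T}Y_t .
\]
By \eqref{eq:tele}, $Tg(\theta)$ is within $O(1)$ of the best expected reward of a player who knows $\theta$ and $T$.

\subsection{Essential and Idle Arms}

Let $\theta^{a,s}$ be obtained from $\theta$ by adding $s$ to every entry of $\mu_a$. This pays a subsidy $s$ for each play of $a$, and leaves the information unchanged.

\begin{definition}
Arm $a$ is \emph{essential} at $\theta$ if $g(\theta)>g^{[K]\setminus a}(\theta)$. It is \emph{idle} if $g(\theta^{a,s})=g^{[K]\setminus a}(\theta)$ for some $s>0$.
\end{definition}

\begin{lemma}\label{lem:idle}
Almost every $\theta$ is separated and has every arm essential or idle. For such a $\theta$, let $B^*$ be the set of essential arms. Then:
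\begin{enumerate}
\item[(i)] there is $\gamma>0$ such that every rule has $R_\theta(T)\ge\gamma\sum_{a\notin B^*}\E_\theta N_a(T)-C$;
\item[(ii)] $B^*\ne\emptyset$ and $g^{B^*}(\theta)=g(\theta)$;
\item[(iii)] $g(\lambda)\le g(\theta)+C|\lambda_{B^*}-\theta_{B^*}|$ for all $\lambda$ near $\theta$.
\end{enumerate}
\end{lemma}

By (iii), it suffices to know the idle arms to a fixed accuracy. Lemmata~\ref{lem:acoe} and~\ref{lem:idle} are proved in Appendix~\ref{a:filter}.

\subsection{Asymptotic Lower Bound}

Call a rule \emph{good at} $\theta$ if $R_\theta(T)=o(T^\alpha)$ for every $\alpha>0$.

\begin{proposition}\label{prop:lower}
(i) If a rule is good almost everywhere, then $\liminf_T R_\theta(T)/\log T>0$ for almost every $\theta$ that has an idle arm. The instances with an idle arm contain a nonempty open set.

(ii) If $m\ge2$, no rule has regret $O(\log T)$ at every $\theta\in\Theta$.
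\end{proposition}

The proof is a change of measure, given in Appendix~\ref{a:lower}.

\section{A Curvature Inequality for the Optimal Gain}

In this section only the arms of a fixed set $B$ are available, and parameters lie in $\R^{d_B}$. Let $\Omega_B$ be the set of separated parameters at which $g^B>g^{B\setminus a}$ for all $a\in B$. It is open, since the gains are locally Lipschitz at separated parameters (Appendix~\ref{a:filter}). Define
\[
\Loss_n(\lambda;\theta)=\E_\theta^{\pi^B_\lambda}\sum_{t\le n}\Delta^B_\theta(b^\theta_t,A_t),\qquad
S(\lambda,w)=g^B(\lambda+w)+g^B(\lambda-w)-2g^B(\lambda).
\]
Up to $O(1)$, the first quantity is the regret from planning for $\lambda$ when the truth is $\theta$.

If the gain of each fixed policy had a uniformly bounded Hessian, then $g^B$ would be semiconvex, and Alexandrov's theorem would give a quadratic loss almost everywhere. No such bound is available. A belief policy is discontinuous, and it can keep information in its own actions for a long time, even though the filter forgets. The next lemma takes the place of semiconvexity.

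\begin{lemma}[Curvature inequality]\label{lem:curv}
Let $U\subset\Omega_B$ be a closed ball of radius $4r\le1/2$, and let $U'$ be the concentric open ball of radius $2r$. There is a constant $C$ with the following property. Let $\lambda\in U'$, $0<|v|\le r$ and $M\ge1$. Suppose that $S(\lambda,2^iv)\le M|2^iv|^2$ for all integers $i\ge0$ with $|2^iv|\le r$. Then
\[
S(\lambda,v)\ge-CM|v|^2,\qquad\text{and}\qquad \Loss_n(\lambda;\lambda+v)\le CM(1+n|v|^2)\quad\text{for all }n.
\]
\end{lemma}

The first conclusion says that a paraboloid touching $g^B$ from above forces a comparable one from below. This is enough to control $g^B$ almost everywhere, and the second conclusion then controls the loss.

\begin{theorem}[Quadratic loss almost everywhere]\label{thm:quad}
For almost every $\theta\in\Omega_B$ there is a constant $C$ such that
\[
\Loss_n(\lambda;\theta)\le C(1+n|\lambda-\theta|^2)
\]
for all $n$ and all $\lambda$ in a neighborhood of $\theta$.
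\end{theorem}

Both results are proved in Appendix~\ref{a:curv}.

\section{The Round-Robin Likelihood Allocation Rule for Gaussian Rewards}\label{sec:alg}

The rule runs in epochs $k=1,2,\ldots$. In epoch $k$ put $n=2^k$, $\tau=n^{-1/4}$, and
\[
G_k=\{\lambda\in\Theta\cap n^{-1/2}\mathbb Z^d:\ |\lambda|\le k,\ \mu_1(1)<\cdots<\mu_1(m)\}.
\]
The ordering fixes the names of the hidden states. An epoch with empty $G_k$ is skipped. Let $L_t(\lambda)=\prod_{s\le t}p_\lambda(Z_s\mid b^\lambda_s,A_s)$ be the likelihood of all data so far, and define
\begin{align*}
\cC&=\Big\{\lambda\in G_k: L_t(\lambda)\ge n^{-(2d+9)}\max_{\xi\in G_k}L_t(\xi)\Big\},\\
B&=\{a: g(\lambda)-g^{[K]\setminus a}(\lambda)>\tau\text{ for all }\lambda\in\cC\}.
\end{align*}
The \emph{test passes} if $B\neq\emptyset$ and
\[
g(\lambda)-g^B(\lambda)\le\tau,\qquad|\lambda_B-\lambda'_B|\le\tau\qquad\text{for all }\lambda,\lambda'\in\cC.
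\]
A \emph{sweep} goes once through the $K^2$ ordered pairs $(a,a')$, playing $a$ and then $a'$.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\textbf{Algorithm 1.} In epoch $k$:
\begin{enumerate}
\item While the test fails and fewer than $n$ sweeps have been played in this epoch, play a sweep and recompute $\cC$ and $B$. If the test still fails, end the epoch.
\item Choose $\hat\lambda\in\{\lambda_B:\lambda\in\cC\}$. If epoch $k-1$ had a block with the same $B$, take a maximizer of the likelihood of that block alone, computed from the uniform belief. Otherwise take any element.
\item Play a \emph{block} of $n$ rounds with $\pi^B_{\hat\lambda}$, restarting its belief from the uniform law.
\end{enumerate}
Ties are broken in a fixed way.}}
\medskip

\begin{theorem}[Gaussian rewards: logarithmic regret]\label{thm:main}
For all $m,K,q$ and almost every $\theta\in\Theta$, there is a constant $C(\theta)$ such that Algorithm~1 satisfies
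\[
R_\theta(T)\le C(\theta)\log T\qquad\text{for all }T\ge2 .
\]
\end{theorem}

The proof is in Appendix~\ref{a:analysis}. Together with Proposition~\ref{prop:lower} it gives the following.

\begin{corollary}[Optimal order]
At almost every instance with an idle arm, Algorithm~1 has regret $\Theta(\log T)$, and no rule that is good almost everywhere has regret of smaller order.
\end{corollary}

\begin{remark}
The theorem does not identify the best constant $C(\theta)$. The rule is not computationally efficient, since it searches a grid and, like the POMDP algorithms cited above, calls a planning oracle. Structured null families, such as rested arms, are not covered by the statement.
\end{remark}

\section{The Round-Robin Likelihood Allocation Rule for Finite Observation Alphabets}

We next consider the observation model of \citet{RussoA}, with rewards that may also depend on the arm. The observation $Z_t$ takes finitely many values and has law $W_{A_t}(X_t,\cdot)$, where each $W_a$ is known and has rank $m\ge2$. The reward is $Y_t=\rho(A_t,Z_t)$ for a known table $\rho$. The state moves according to $P_{A_t}$, and $\theta=(P_a)_{a\in[K]}$ is unknown.

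We make two changes to Algorithm~1. The ordering constraint is removed from $G_k$, and the lattice in epoch $k$ is translated by an independent uniform vector in $[0,n^{-1/2})^d$.

\begin{theorem}[Finite alphabets: polylogarithmic regret]\label{thm:finite}
Fix matrices $W_a$ of rank $m$. For almost every table $\rho$ and almost every $\theta$, the modified rule satisfies $R_\theta(T)=O(\log^{3+\epsilon}T)$ for every $\epsilon>0$.
\end{theorem}

The proof is in Appendix~\ref{a:finite}. We do not know whether the exponent can be lowered to one, or whether the result extends to unknown finite observation models.

\begin{thebibliography}{99}\small
\bibitem[Agrawal et~al.(1989)]{ATA} Agrawal, R., Teneketzis, D., and Anantharam, V. (1989). Asymptotically efficient adaptive allocation schemes for controlled Markov chains: finite parameter space. \emph{IEEE Trans. Automat. Control}, 34.
\bibitem[Anantharam et~al.(1987)]{AVW} Anantharam, V., Varaiya, P., and Walrand, J. (1987). Asymptotically efficient allocation rules for the multiarmed bandit problem with multiple plays. II. Markovian rewards. \emph{IEEE Trans. Automat. Control}, 32.
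\bibitem[Boone(2025)]{Boone} Boone, V. (2025). Asymptotically optimal regret in communicating Markov decision processes. arXiv:2505.18064.
\bibitem[Burnetas and Katehakis(1997)]{BK} Burnetas, A.~N. and Katehakis, M.~N. (1997). Optimal adaptive policies for Markov decision processes. \emph{Math. Oper. Res.}, 22.
\bibitem[Caffarelli and Cabr\'e(1995)]{CC} Caffarelli, L.~A. and Cabr\'e, X. (1995). \emph{Fully Nonlinear Elliptic Equations}. AMS.
\bibitem[Goldenshluger and Zeevi(2013)]{GZ} Goldenshluger, A. and Zeevi, A. (2013). A linear response bandit problem. \emph{Stochastic Systems}, 3.
\bibitem[Graves and Lai(1997)]{GL} Graves, T.~L. and Lai, T.~L. (1997). Asymptotically efficient adaptive choice of control laws in controlled Markov chains. \emph{SIAM J. Control Optim.}, 35.
\bibitem[Hira et~al.(2026)]{Hira} Hira, T., Boone, V., Ayesta, U., and Verloop, I.~M. (2026). Learning in Markovian bandits with non-observable states and constrained decision epochs. arXiv:2606.27448.
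\bibitem[Jafarnia-Jahromi et~al.(2022)]{JJN} Jafarnia-Jahromi, M., Jain, R., and Nayyar, A. (2022). Online learning for unknown partially observable MDPs. \emph{AISTATS}.
\bibitem[Kaufmann et~al.(2016)]{KCG} Kaufmann, E., Capp\'e, O., and Garivier, A. (2016). On the complexity of best-arm identification in multi-armed bandit models. \emph{J. Mach. Learn. Res.}, 17.
\bibitem[Lai and Robbins(1985)]{LR} Lai, T.~L. and Robbins, H. (1985). Asymptotically efficient adaptive allocation rules. \emph{Adv. in Appl. Math.}, 6.
\bibitem[Le~Cam(1973)]{LeCam} Le~Cam, L. (1973). Convergence of estimates under dimensionality restrictions. \emph{Ann. Statist.}, 1.
\bibitem[Le~Gland and Mevel(2000)]{LM} Le~Gland, F. and Mevel, L. (2000). Exponential forgetting and geometric ergodicity in hidden Markov models. \emph{Math. Control Signals Systems}, 13.
\bibitem[Liu et~al.(2022)]{Liu} Liu, Q., Chung, A., Szepesv\'ari, C., and Jin, C. (2022). When is partially observable reinforcement learning not scary? \emph{COLT}.
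\bibitem[Moulos(2020)]{Moulos} Moulos, V. (2020). Finite-time analysis of round-robin Kullback-Leibler upper confidence bounds for optimal adaptive allocation with multiple plays and Markovian rewards. arXiv:2001.11201.
\bibitem[Ortner et~al.(2012)]{Ortner} Ortner, R., Ryabko, D., Auer, P., and Munos, R. (2012). Regret bounds for restless Markov bandits. \emph{ALT}.
\bibitem[Peligrad and Utev(2005)]{PU} Peligrad, M. and Utev, S. (2005). A new maximal inequality and invariance principle for stationary sequences. \emph{Ann. Probab.}, 33.
\bibitem[Platzman(1980)]{Platzman} Platzman, L.~K. (1980). Optimal infinite-horizon undiscounted control of finite probabilistic systems. \emph{SIAM J. Control Optim.}, 18.
\bibitem[Russo et~al.(2025a)]{RussoA} Russo, A., Metelli, A.~M., and Restelli, M. (2025a). Achieving $\tilde O(\sqrt T)$ regret in average-reward POMDPs with known observation models. \emph{AISTATS}.
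\bibitem[Russo et~al.(2025b)]{RussoB} Russo, A., Metelli, A.~M., and Restelli, M. (2025b). Spectral learning for infinite-horizon average-reward POMDPs. \emph{NeurIPS}.
\bibitem[Savin(2007)]{Savin} Savin, O. (2007). Small perturbation solutions for elliptic equations. \emph{Comm. Partial Differential Equations}, 32.
\bibitem[Whittle(1988)]{Whittle} Whittle, P. (1988). Restless bandits: activity allocation in a changing world. \emph{J. Appl. Probab.}, 25A.
\bibitem[Xiong et~al.(2022)]{Xiong} Xiong, Y., Chen, N., Gao, X., and Zhou, X. (2022). Sublinear regret for learning POMDPs. \emph{Prod. Oper. Manag.}, 31.
\bibitem[Zhang et~al.(2026)]{Zhang} Zhang, J., Amin, S., Zhang, J., and Jaillet, P. (2026). From likelihood convergence to parameter convergence in POMDPs. arXiv:2611.12575.
\bibitem[Zhou et~al.(2021)]{Zhou} Zhou, X., Xiong, Y., Chen, N., and Gao, X. (2021). Regime switching bandits. \emph{NeurIPS}.
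\end{thebibliography}

\appendix

\section{Lemmata on the Filter and the Optimality Equation}\label{a:filter}

\begin{proof}[Proof of Lemma~\ref{lem:acoe}]
Let $R=\max_{a\in B,x}|\mu_a(x)|$, and let $V$ be the optimal value with arms in $B$ and discount factor $\beta<1$. It is convex, being a supremum of linear functions of the initial law. It satisfies $|V|\le R/(1-\beta)$ and $V(b)=\max_{a\in B}\{b\cdot\mu_a+\beta T^a_\lambda V(b)\}$.

Let $V^*$ and $\bar V$ be its suprema on the simplex and on $\cP$. Since posteriors lie in $\cP$, we have $V^*\le R+\beta\bar V\le\bar V+2R$. For any law $b$, every element of $\cP$ can be written as $\kappa^2b+(1-\kappa^2)b'$ with $b'$ a law. Convexity gives $\bar V\le\kappa^2V(b)+(1-\kappa^2)V^*$, and so $\osc V\le2R/\kappa^2$.

A convex function with this oscillation is Lipschitz on each compact subset of the open simplex, with a constant independent of $\beta$. Let $b_1$ be the uniform law. Along a sequence $\beta\to1$, the numbers $(1-\beta)V(b_1)$ converge and the functions $V-V(b_1)$ converge locally uniformly. The limits have the required properties.
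\end{proof}

Fix a rule with arms in $B$, and let $D(b)=ng^B(\theta)-\E_\theta\sum_{t\le n}Y_t$ when $X_1\sim b$. The function $D$ is affine. It is at least $-C$, by \eqref{eq:tele} applied from the second round. As $b\le mb_1$ entrywise,
\begin{equation}\label{eq:init}
D(b)\le mD(b_1)+C .
\end{equation}

\begin{lemma}[Smoothness]\label{lem:smooth}
On a compact convex set of separated parameters, the following hold uniformly over histories $H=(a_s,z_s)_{s\le t}$, arms $a$, observations $z$ and $b,b'\in\cP$.
\begin{enumerate}
\item[(i)] The belief update, as a function of $(b,\lambda)$, and the map $\lambda\mapsto b^\lambda(H)$ have bounded first and second derivatives. Moreover,
$|b^\lambda(H)-b^\xi(H)|\le C\sum_{s\le t}(1-\kappa)^{t-s}|\lambda_{a_s}-\xi_{a_s}|$.
\item[(ii)] $\chi^2\big(p_\lambda(\cdot\mid b,a)\,\Vert\,p_\xi(\cdot\mid b',a)\big)\le C(|\lambda_a-\xi_a|+|b-b'|)^2$.
\item[(iii)] With $p_\lambda=p_\lambda(\cdot\mid b^\lambda(H),a)$, we have $\int(1+|y|)\,|p_{\lambda+w}+p_{\lambda-w}-2p_\lambda|\,dz\le C|w|^2$.
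\end{enumerate}
\end{lemma}

\begin{proof}
Use the coordinates $u=\log b$ modulo constants, normed by the oscillation. The update is
\[
u'(x')=\log(\nu P_a)(x')+\log W_a(x',o),\qquad \nu(x)\propto\exp\{u(x)+y\mu_a(x)-\mu_a(x)^2/2\}.
\]
Modulo constants, its Jacobian in $u$ is the stochastic matrix with entries $\nu(x)P_a(x,x')/(\nu P_a)(x')\ge\kappa\nu(x)$. This matrix contracts the oscillation by the factor $1-\kappa$.

The first and second derivatives of $\nu$ with respect to its exponents are $O(1-\max_x\nu(x))$. The entries of $\mu_a$ are at least some $\delta>0$ apart and $b\in\cP$, so $1-\max_x\nu(x)\le Ce^{-\delta|y|}$. Differentiating in $\mu_a$ contributes a factor of at most $C(1+|y|)^2$. Hence the derivatives of the update up to order two are bounded uniformly in $z$.

Differentiating the recursion in $\lambda$ gives $|\partial u_{t+1}|\le(1-\kappa)|\partial u_t|+C$, and then $|\partial^2u_{t+1}|\le(1-\kappa)|\partial^2u_t|+C$. The update in round $s$ involves only $\lambda_{a_s}$, so the same contraction gives the last claim of (i).

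For (ii) and (iii), the derivatives of $p_\lambda(z\mid b,a)$ in $(b,\lambda_a)$ up to order two are at most $Ce^{-y^2/2+C|y|}$, while the density is at least $ce^{-y^2/2-C|y|}$. Apply Taylor's formula and (i).
\end{proof}

Let $\E^t_\lambda$ denote integration of $Z_t$ against $p_\lambda(\cdot\mid b^\lambda_t,A_t)$, and let $\Var^t_\lambda$ and $\sd^t_\lambda$ be the corresponding variance and standard deviation. By Lemma~\ref{lem:smooth} and the Cauchy--Schwarz inequality, for any function $u$ of $Z_t$,
\begin{equation}\label{eq:transfer}
|(\E^t_\lambda-\E^t_\theta)u|\le C\big(|\lambda_{A_t}-\theta_{A_t}|+|b^\lambda_t-b^\theta_t|\big)\sd^t_\theta(u)\le C|\lambda-\theta|\sd^t_\theta(u).
\end{equation}

Suppose now that a number $\bar g$, numbers $\gamma_a$ and a bounded function $h$ satisfy, at the parameter $\theta$,
\begin{equation}\label{eq:super}
\bar g+h(b)\ge b\cdot\mu_a+\gamma_a+T^a_\theta h(b)
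\end{equation}
for all available arms. Evaluate this at $(b^\theta_t,A_t)$, replace $\E^t_\theta$ by $\E^t_\lambda$ using \eqref{eq:transfer}, and sum the errors with Lemma~\ref{lem:smooth}(i). For every rule this gives
\begin{equation}\label{eq:compare}
\E_\lambda\sum_{t\le n}Y_t\le n\bar g+C-\sum_a\big(\gamma_a-C|\lambda_a-\theta_a|\big)\,\E_\lambda N_a(n).
\end{equation}
Taking $h=h^B_\theta$ and $\gamma_a=0$ shows that $g^B$ is Lipschitz on the compact set.

\begin{proof}[Proof of Lemma~\ref{lem:idle}]
If $a$ is not essential at $\theta^{a,s}$ for some $s>0$, then it is idle at $\theta$. So each line $\{\theta^{a,s}:s\in\R\}$ contains at most one point at which $a$ is neither essential nor idle. Among separated parameters these points form a Borel set, since the gains are continuous and monotone in $s$. By Fubini's theorem it is a null set.

For an idle arm $a$ choose $s_a>0$ with $g(\theta^{a,s_a})=g(\theta)$. The subsidy does not change the operators $T^{a'}_\theta$. Hence the optimality equation at $\theta^{a,s_a}$ gives \eqref{eq:super} with $\bar g=g(\theta)$, $\gamma_a=s_a$, and $\gamma_{a'}=0$ for $a'\ne a$. Average these inequalities over the idle arms, or use $h^{[K]}_\theta$ if there are none. We obtain \eqref{eq:super} with $\gamma_a\ge\gamma>0$ for idle arms and $\gamma_a=0$ for the others.

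Now \eqref{eq:compare} with $\lambda=\theta$ is (i). For $C|\lambda-\theta|\le\gamma$ it gives (iii). By (i), the optimal policy plays idle arms $O(1)$ times in expectation, so $B^*\neq\emptyset$. Applying \eqref{eq:tele} with $B=B^*$ to this policy gives $ng(\theta)\le ng^{B^*}(\theta)+C$, which proves (ii).
\end{proof}

\section{Proof of the Curvature Inequality}\label{a:curv}

Here we drop the superscript $B$, except when comparing sets of arms, and all parameters lie in the ball $U$. We regard the bias as a function of the history by putting $f_\lambda(H)=h_\lambda(b^\lambda(H))$.

\begin{lemma}\label{lem:modulus}
(i) Let $a\in B$, and start both the state and the policy $\pi_\lambda$ from a law $b\in\cP$. The first round $\sigma$ in which $a$ is played satisfies $\E_\lambda\sigma\le C$.

(ii) We have $\sup_H|f_\lambda(H)-f_\xi(H)|\le\omega(|\lambda-\xi|)$, where $\omega(\varepsilon)=C\exp\big(-c\sqrt{\log(1/\varepsilon)}\big)$.
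\end{lemma}

\begin{proof}
(i) If $B=\{a\}$ then $\sigma=1$. Otherwise apply \eqref{eq:tele} to the stopping time $(\sigma-1)\wedge n$ twice. For the set $B$ all gaps vanish, and for $B\setminus a$ all gaps are nonnegative. Hence $(g^B(\lambda)-g^{B\setminus a}(\lambda))\,\E_\lambda[(\sigma-1)\wedge n]\le C$. The first factor is bounded below on $U$.

(ii) The idea is that a very large reward nearly reveals the state, and so nearly resets the belief. Let $\varepsilon=|\lambda-\xi|$ and $D=h_\lambda-h_\xi$. By Lemma~\ref{lem:smooth} and the Lipschitz bound on $h_\xi$, we have $|T^a_\lambda h_\xi-T^a_\xi h_\xi|\le C\varepsilon$ on $\cP$. Subtracting the two optimality equations gives
\[
D(b)\le T^{a}_\lambda D(b)+C\varepsilon\qquad\text{for the arm $a$ that $\pi_\lambda$ plays at $b$.}
\]
Fix $a_0\in B$, let $\sigma$ be its first play, and start $\pi_\lambda$ at a maximizer of $D$ on $\cP$. Optional stopping and (i) give
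\[
\E_\lambda\big[\max\nolimits_\cP D-D(b_{\sigma+1})\big]\le C\varepsilon .
\]
For $u\ge0$ the event $\{Y_\sigma\ge u,\ O_\sigma=1\}$ has probability at least $ce^{-u^2}$. On this event $b_{\sigma+1}$ is within $Ce^{-\delta u}$ of the law $\beta_\lambda(x')\propto P_{a_0}(x_0,x')W_{a_0}(x',1)$. Here $x_0$ maximizes $\mu_{a_0}$, and it is the same state throughout $U$. Since $D$ is Lipschitz and the integrand above is nonnegative,
\[
\max\nolimits_\cP D-D(\beta_\lambda)\le C\varepsilon e^{u^2}+Ce^{-\delta u}.
\]
Exchanging $\lambda$ and $\xi$ gives the same bound for $D(\beta_\xi)-\min_\cP D$. Also $|\beta_\lambda-\beta_\xi|\le C\varepsilon$, and $D$ vanishes at the uniform law. Choose $u^2=\frac12\log(1/\varepsilon)$ and use $|b^\lambda(H)-b^\xi(H)|\le C\varepsilon$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:curv}]
Put $\theta=\lambda+v$. The loss is nondecreasing in $n$, so we may assume that $n\ge|v|^{-2}$. Throughout, the policy is $\pi_\lambda$ and the true parameter is $\theta$. For an adapted sequence $(u_t)$ write $\av{u}=\frac1n\sum_{t\le n}\E_\theta u_t$. For a function $f$ of the history, abbreviate $f(H_{t-1})$ to $f$ and $f(H_t)$ to $f'$, and define the seminorm
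\[
N(f)=\av{\Var^t_\theta f'}^{1/2}.
\]
Write $\Delta_\xi$ for $\Delta_\xi(b^\xi_t,A_t)$. Then $\Delta_\xi\ge0$ for every $\xi$, and $\Delta_\lambda=0$.

Let $J$ be the largest integer with $2^J|v|\le r$. For $0\le j\le J$ put $w_j=2^{J-j}v$ and $\varepsilon_j=|w_j|$, so that $\varepsilon_0>r/2$ and $w_J=v$. Define
\[
s_j=\frac{S(\lambda,w_j)}{\varepsilon_j^2},\qquad
\alpha_j=\frac{\av{\Delta_{\lambda+w_j}+\Delta_{\lambda-w_j}}}{\varepsilon_j^2},\qquad
e_j=\max_\pm\frac{N(f_{\lambda\pm w_j}-f_\lambda)}{\varepsilon_j}.
\]

\emph{Step 1: a three-point identity.} The definition of the gap can be rearranged as
\[
\Delta_\xi=g(\xi)+f_\xi-\E^t_\theta f'_\xi-\E^t_\xi[Y_t+f'_\lambda]+\E^t_\theta f'_\lambda-(\E^t_\xi-\E^t_\theta)[f'_\xi-f'_\lambda].
\]
Let $\nabla^2$ denote the second difference in $\xi$ over three equally spaced collinear points with step $w$, and put $F=\nabla^2f_\xi$. Then
\begin{equation}\label{eq:three}
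\nabla^2\Delta=\nabla^2g+(F-\E^t_\theta F')+\zeta_t,\qquad
|\zeta_t|\le C|w|^2+C\sum_\xi|\xi-\theta|\,\sd^t_\theta(f'_\xi-f'_\lambda),
\end{equation}
where the sum is over the three points. The first error term comes from Lemma~\ref{lem:smooth}(iii), and the second from \eqref{eq:transfer}. By telescoping, $\av{F-\E^t_\theta F'}=O(1/n)$. Note that $1/n\le\varepsilon_j^2$ for every $j$.

\emph{Step 2: the points $\lambda-w_j,\ \lambda,\ \lambda+w_j$.} They are within $2\varepsilon_j$ of $\theta$, so Jensen's inequality gives $\av{|\zeta|}\le C\varepsilon_j^2(1+e_j)$. Averaging \eqref{eq:three} yields
\begin{equation}\label{eq:rec1}
|\alpha_j-s_j|\le C(1+e_j).
\end{equation}

\emph{Step 3: the points $\lambda,\ \lambda\pm w_j,\ \lambda\pm w_{j-1}$.} Let $j\ge1$ and fix one sign. These points are within $3\varepsilon_j$ of $\theta$. With $Q_j=1+\alpha_j+\alpha_{j-1}+e_j+e_{j-1}$, both $\av{|\nabla^2\Delta|}$ and $\av{|\zeta|}$ are at most $C\varepsilon_j^2Q_j$. Averaging \eqref{eq:three} gives the same bound for the constant $|\nabla^2g|$. Returning to \eqref{eq:three}, we get
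\[
\av{|F-\E^t_\theta F'|}\le C\varepsilon_j^2Q_j .
\]
Write $\Var^t_\theta F'=(\E^t_\theta F'^2-F^2)+(F-\E^t_\theta F')(F+\E^t_\theta F')$. The first term telescopes, and $\|F\|_\infty\le2\omega(\varepsilon_j)$ by Lemma~\ref{lem:modulus}. Hence $N(F)^2\le C\omega(\varepsilon_j)\varepsilon_j^2Q_j$. Since
\[
2(f_{\lambda\pm w_j}-f_\lambda)=(f_{\lambda\pm w_{j-1}}-f_\lambda)-F
\]
and $\varepsilon_{j-1}=2\varepsilon_j$, the triangle inequality gives
\begin{equation}\label{eq:rec2}
e_j\le e_{j-1}+C\sqrt{\omega(\varepsilon_j)\,Q_j}.
\end{equation}

\emph{Step 4: closing the recursion.} So far we have not used the hypothesis $s_j\le M$. Let $\bar e=\max_{j\le J}e_j$, which is finite. By \eqref{eq:rec1}, $Q_j\le C(M+\bar e)$. We also have $e_0\le C$ and
\[
\sum_{j\le J}\sqrt{\omega(\varepsilon_j)}\le C\sum_{j\ge0}e^{-c\sqrt j}\le C .
\]
Summing \eqref{eq:rec2} gives $\bar e\le C+C\sqrt{M+\bar e}$, and so $\bar e\le CM$. Now \eqref{eq:rec1} and $\alpha_J\ge0$ give $s_J\ge-CM$ and $\alpha_J\le CM$. Finally, $\Loss_n(\lambda;\theta)=n\av{\Delta_\theta}\le n|v|^2\alpha_J$.
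\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quad}]
Countably many balls $U'$ cover $\Omega_B$, so we work in one of them. Let $\mathcal Q$ be the set of $x\in U'$ for which there are $p$ and $M$ with
\begin{equation}\label{eq:two}
|g(x+w)-g(x)-p\cdot w|\le M|w|^2\qquad\text{for }|w|\le r .
\end{equation}
This is a countable union of compact sets. We first show that it has full measure in $U'$.

Let $\Lambda\ge1$ be a Lipschitz constant of $g$ on $U$. Fix $x_0\in U'$ and $\varrho\le r/8$ such that the closed ball $\mathbb B(x_0,2\varrho)$ lies in $U'$. Put $M=2\Lambda/\varrho$. For $z\in\mathbb B(x_0,\varrho)$, let $x$ maximize $g(x)-\frac M2|x-z|^2$ over $U$. Comparing with the value at $z$ gives $|x-z|\le\varrho$. With $p=M(x-z)$, maximality says that
\[
g(x+w)-g(x)-p\cdot w\le\tfrac M2|w|^2\qquad\text{for }|w|\le r .
\]
Thus $S(x,w)\le M|w|^2$, and Lemma~\ref{lem:curv} gives $S(x,w)\ge-CM|w|^2$. Subtracting the displayed bound at $-w$, we find that \eqref{eq:two} holds at $x$ with constant $C_1M$. Here $C_1$ does not depend on $x_0$ or $\varrho$.

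Take two such triples $(z,x,p)$ and $(\tilde z,\tilde x,\tilde p)$. Expand $g(\tilde x+w)-g(\tilde x)$ about both $x$ and $\tilde x$, with $|w|=|x-\tilde x|$. This gives $|p-\tilde p|\le6C_1M|x-\tilde x|$. If $x=\tilde x$, then $p=\tilde p$ directly from \eqref{eq:two}. So $z=x-p/M$ is a $(1+6C_1)$-Lipschitz function of $x$. It maps a subset of $\mathcal Q\cap\mathbb B(x_0,2\varrho)$ onto $\mathbb B(x_0,\varrho)$. Therefore $\mathcal Q$ fills a fixed positive fraction of every small ball centered in $U'$. By the Lebesgue density theorem, $U'\setminus\mathcal Q$ is null.

Now let $\theta\in\mathcal Q$. Since $g$ is Lipschitz, \eqref{eq:two} at $x=\theta$ extends to all $\theta+w\in U$, with a larger $M\ge1$. Let $\lambda\in U'$ and $v=\theta-\lambda$, with $0<|v|\le r$. For $|v|\le|w|\le r$ the affine parts cancel in $S(\lambda,w)$, and so
\[
S(\lambda,w)\le M\big(|w-v|^2+|w+v|^2+2|v|^2\big)\le6M|w|^2 .
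\]
Lemma~\ref{lem:curv} gives the claim. For $\lambda=\theta$ the loss is zero.
\end{proof}

\section{Concentration Properties of the Likelihood}

A \emph{two-round experiment} plays an arm $a$, and then an arm that is a measurable function of the first observation. Let $\eta$ be one minus the Hellinger affinity between the laws of its two observations under $(\theta,b)$ and $(\lambda,\tilde b)$, where $b,\tilde b$ are the initial laws. Recall that $\eta\ge\mathrm{TV}^2/2$. Components of $\lambda$ carry a tilde.

\begin{lemma}[Identifiability under every rule]\label{lem:ident}
Let $\theta$ be separated, with $\mu_1$ increasing and with distinct entries in the first row of $P_1$.
\begin{enumerate}
\item[(i)] For $\lambda$ near $\theta$ and $b,\tilde b\in\cP$, every two-round experiment that starts with $a$ has $\eta\ge c|\lambda_a-\theta_a|^2$. Only the coordinates of the arms played need to be near those of $\theta$.
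\item[(ii)] For each $\varrho>0$ there is $c>0$ with the following property. If $\lambda\in\Theta$ has $\tilde\mu_1$ increasing and $|\lambda-\theta|\ge\varrho$, then some fixed pair of arms $(a,a')$ has $\eta\ge c$ for all $b\in\cP$ and all laws $\tilde b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $Q_a(x;x',o)=P_a(x,x')W_a(x',o)$. The pair $(P_a,W_a)$ is a locally Lipschitz function of $Q_a$.

(i) If $\mu$ has distinct entries, the $2m$ functions $\varphi(\cdot-\mu(x))$ and $\varphi'(\cdot-\mu(x))$ are linearly independent. By Taylor's formula in $L^1$, for $\tilde\mu$ near $\mu$ and all nonnegative weights $\nu,\tilde\nu$,
\begin{equation}\label{eq:mix}
\Big\|\sum_x\tilde\nu(x)\varphi(\cdot-\tilde\mu(x))-\sum_x\nu(x)\varphi(\cdot-\mu(x))\Big\|_1
\ge c\sum_x\Big(|\tilde\nu(x)-\nu(x)|+\tilde\nu(x)|\tilde\mu(x)-\mu(x)|\Big).
\end{equation}
Indeed, the remainder is at most $C\sum_x\tilde\nu(x)|\tilde\mu(x)-\mu(x)|^2$, and it is absorbed by the right side.

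Discard the second signal. For each first observation $z$, apply \eqref{eq:mix} to the second reward. Whichever arm is played second, we get $\mathrm{TV}\ge c\int|\tilde bM^\lambda_{a,z}-bM^\theta_{a,z}|\,dz$. For each $(x',o)$, apply \eqref{eq:mix} again, now to the first reward. This gives
\[
\mathrm{TV}\ge c\sum_{x,x',o}\big|\tilde b(x)\tilde Q_a(x;x',o)-b(x)Q_a(x;x',o)\big|+c\sum_x\tilde b(x)|\tilde\mu_a(x)-\mu_a(x)|.
\]
Summing over $(x',o)$ inside the absolute value shows that $|\tilde b-b|\le C\,\mathrm{TV}$. As $b,\tilde b\ge\kappa^2$, the same bound follows for $|\tilde Q_a-Q_a|$ and $|\tilde\mu_a-\mu_a|$.

(ii) Suppose not. Then along some sequence of such $\lambda$, and for every pair $(a,a')$ with suitable initial laws, we have $\eta\to0$. Pass to a subsequence along which the initial laws and the stochastic matrices converge. The rewards are Gaussian mixtures, and their mixing measures under the two models have the same weak limit, as one sees by dividing characteristic functions.

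For the first reward this limit has $m$ distinct atoms of positive mass. So, along a further subsequence, each $\tilde\mu_a$ converges, and in the limit $\tilde\mu_a(\iota_ax)=\mu_a(x)$ and $\tilde b(\iota_ax)=b(x)$ for a permutation $\iota_a$. By the ordering, $\iota_1$ is the identity. The joint mixing measures of the two rewards, for each first signal, now give
\[
\tilde Q_a(\iota_ax;\iota_{a'}x',o)=Q_a(x;x',o)\qquad\text{for all }a,a',x,x',o .
\]
Take $a=1$ and $x=1$, and sum over $o$. We get $\tilde P_1(1,\iota_{a'}x')=P_1(1,x')$ for every $a'$, including $a'=1$. The entries of this row are distinct, so every $\iota_{a'}$ is the identity. Hence $\lambda\to\theta$, a contradiction.
\end{proof}

For a deterministic rule, rounds $s$ and $s+1$ form a two-round experiment given $H_{s-1}$. Let $\eta_s(\lambda)$ be its value of $\eta$, with initial laws $b^\theta_s$ and $b^\lambda_s$.

\begin{lemma}\label{lem:lik}
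Let $\theta$ be separated. For every deterministic rule and every $\lambda\in\Theta$,
\[
\E_\theta\Big[\sqrt{L_t(\lambda)/L_t(\theta)}\,\exp\Big(\tfrac12\sum_{s<t}\eta_s(\lambda)\Big)\Big]\le1 .
\]
For $\lambda$ near $\theta$ we also have $\E_\theta[L_t(\theta)/L_t(\lambda)]\le\exp(Ct|\lambda-\theta|^2)$.
\end{lemma}

\begin{proof}
Fix a parity, and group the rounds into the windows $\{s,s+1\}$ with $s<t$ of that parity, and at most two single rounds. A window contributes a conditional factor $(1-\eta_s)e^{\eta_s}\le1$, and a single round contributes at most one. So $\sqrt{L_t(\lambda)/L_t(\theta)}\exp(\sum\eta_s)$, with the sum over one parity, has mean at most one. The Cauchy--Schwarz inequality combines the two parities. In the second claim each round contributes $1+\chi^2\le1+C|\lambda-\theta|^2$, by Lemma~\ref{lem:smooth}.
\end{proof}

\section{Analysis of Algorithm 1}\label{a:analysis}

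Renaming the states changes neither the law of the observations nor the regret, so we may assume that $\mu_1$ is increasing. After discarding a null set, Lemmata~\ref{lem:idle} and~\ref{lem:ident} apply to $\theta$. For $a\in B^*$ we have $g^{B^*\setminus a}\le g^{[K]\setminus a}<g=g^{B^*}$ at $\theta$, so $\theta^*:=\theta_{B^*}$ lies in $\Omega_{B^*}$. There are finitely many sets of arms, so by Fubini's theorem we may also assume that Theorem~\ref{thm:quad} holds at $\theta^*$.

All statements below concern epochs $k\ge k_0$, for a large enough $k_0=k_0(\theta)$. Let $\theta^k$ be a lattice point nearest to $\theta$. Then $\theta^k\in G_k$ and $|\theta^k-\theta|\le Cn^{-1/2}$. Also $|G_k|\le Cn^d$. Epoch $k$ lasts at least $n$ rounds, and it ends by time $t_k=(4K^2+2)n$.

\subsection{The good events}

Let $\cA_k$ be the event that epoch $k$ has a block, with $B=B^*$ and $|\hat\lambda-\theta^*|\le2\tau$. It is determined before the block starts. Let $\cG_k$ be the event on which the following hold.
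\begin{enumerate}
\item[(G1)] $\sqrt{L_t(\lambda)/L_t(\theta)}\exp\big(\frac12\sum_{s<t}\eta_s(\lambda)\big)\le n^{d+3}$ for all $t\le t_k$ and $\lambda\in G_k$.
\item[(G2)] $L_t(\theta)\le n^3L_t(\theta^k)$ for all $t\le t_k$.
\item[(G3)] If $\cA_k$ occurs, each arm of $B^*$ is played at least $c_0n$ times in the first $n-1$ rounds of the block.
\end{enumerate}

\begin{lemma}\label{lem:good}
For a suitable $c_0>0$ we have $\PP_\theta(\cG_k^c)\le Cn^{-2}$.
\end{lemma}

\begin{proof}
For (G1) and (G2) use Lemma~\ref{lem:lik}, Markov's inequality and a union bound.

For (G3), Lemma~\ref{lem:modulus}(i) provides an integer $\ell$ such that, under $\hat\lambda$ and from any belief $\hat b\in\cP$, the policy plays a given arm of $B^*$ within $\ell$ rounds with probability at least $1/2$. Replacing $\hat\lambda$ by $\theta$ in the dynamics changes this probability by at most $C\ell\tau\le1/4$. The true conditional law of the state lies in $\cP$, so it is at least $\kappa^2\hat b$. Hence every window of $\ell$ rounds in the block contains the arm with conditional probability at least $\kappa^2/4$. Apply Azuma's inequality to disjoint windows.
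\end{proof}

On $\cG_k$ we have $\max_{G_k}L_t\le n^{2d+6}L_t(\theta)\le n^{2d+9}L_t(\theta^k)$. Also, each $\lambda\in\cC$ has $L_t(\lambda)\ge n^{-(2d+12)}L_t(\theta)$. Therefore, throughout epoch $k$,
\begin{equation}\label{eq:conf}
\theta^k\in\cC,\qquad\text{and}\qquad\sum_{s<t}\eta_s(\lambda)\le Ck\quad\text{for all }\lambda\in\cC .
\end{equation}

\subsection{The test and the estimate}

\begin{lemma}\label{lem:test}
(i) On $\cG_k$, if the test passes in epoch $k$, then $\cA_k$ occurs.

(ii) There is $C_2$ such that, on $\cG_{k-1}\cap\cG_k$, the test passes in epoch $k$ whenever at least $C_2k$ sweeps have been played since time one.
\end{lemma}

\begin{proof}
(i) For an idle arm $a$, the Lipschitz bound gives $g(\theta^k)-g^{[K]\setminus a}(\theta^k)\le Cn^{-1/2}\le\tau$. Since $\theta^k\in\cC$, we have $B\subseteq B^*$ at every test of the epoch. If the test passes, then $g(\theta)-g^B(\theta)\le2\tau$. Omitting an essential arm costs a fixed positive amount, so $B=B^*$. Finally, $|\hat\lambda-\theta^*|\le\tau+Cn^{-1/2}\le2\tau$.

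(ii) Choose $\varrho$ so small that Lemmata~\ref{lem:idle}(iii) and~\ref{lem:ident}(i) and the Lipschitz bounds hold on $\mathbb B(\theta,\varrho)$. Require also that $g-g^{[K]\setminus a}$ is bounded away from zero there for each $a\in B^*$. By Lemma~\ref{lem:ident}(ii), each sweep adds at least $c$ to $\sum_s\eta_s(\lambda)$ for every $\lambda\in G_k$ outside this ball. By \eqref{eq:conf}, after $C_2k$ sweeps we have $\cC\subseteq\mathbb B(\theta,\varrho)$, and hence $B=B^*$.

In epoch $k-1$ either $n/2$ sweeps were played, or the test passed, in which case (i) and (G3) apply. In both cases each essential arm was played at least $cn$ times before the last round of that epoch. Lemma~\ref{lem:ident}(i) and \eqref{eq:conf} give $|\lambda_{B^*}-\theta^*|\le C\sqrt{k/n}$ for all $\lambda\in\cC$. By Lemma~\ref{lem:idle}(ii) and (iii), also $g(\lambda)-g^{B^*}(\lambda)\le C\sqrt{k/n}$. Both bounds are below $\tau/2$, so the test passes.
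\end{proof}

Let $\mathcal E_k=\cG_{k-2}\cap\cG_{k-1}\cap\cG_k$. Since $C_2k\le2^{k-1}$, both $\cA_{k-1}$ and $\cA_k$ occur on $\mathcal E_k$. Write $\hat\lambda_k$ for the estimate of epoch $k$.

\begin{lemma}\label{lem:est}
For every point $\xi$ of the lattice $n^{-1/2}\mathbb Z^{d_{B^*}}$,
\[
\PP_\theta(\hat\lambda_k=\xi,\ \mathcal E_k)\le Ce^{-cn|\xi-\theta^*|^2}.
\]
Consequently, $\E_\theta[|\hat\lambda_k-\theta^*|^2;\mathcal E_k]\le C/n$.
\end{lemma}

\begin{proof}
We may assume that $|\xi-\theta^*|\le2\tau$. Condition on a history up to the start of block $k-1$ on which $\cA_{k-1}$ occurs. The conditional law of the block is at most $m$ times the law $\tilde\PP$ of the same policy run under $\theta$ from a uniform state. Let $\tilde L$ be the likelihood of the block, and let $\mathcal F$ be the event that it has the counts required in (G3). If $\mathcal E_k$ occurs and $\hat\lambda_k=\xi$, then $\mathcal F$ occurs and $\tilde L(\xi)\ge\tilde L(\theta^k_{B^*})$, because $\theta^k\in\cC$.

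On $\mathcal F$, Lemma~\ref{lem:ident}(i) gives $\sum_s\eta_s(\xi)\ge cn|\xi-\theta^*|^2$ within the block. Markov's inequality with exponent $1/4$, H\"older's inequality and Lemma~\ref{lem:lik} give
\[
\tilde\PP\big(\tilde L(\xi)\ge\tilde L(\theta^k_{B^*}),\,\mathcal F\big)
\le\tilde\E\bigg[\sqrt{\frac{\tilde L(\xi)}{\tilde L(\theta^*)}}\,;\mathcal F\bigg]^{1/2}
\tilde\E\bigg[\frac{\tilde L(\theta^*)}{\tilde L(\theta^k_{B^*})}\bigg]^{1/4}
\le Ce^{-cn|\xi-\theta^*|^2}.
\]
The second claim follows by summing over the lattice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:tele}, the regret is within $O(1)$ of the expected sum of the gaps $\Delta^{[K]}_\theta$, which lie in $[0,C]$. It therefore suffices to show that the expected sum of gaps over the first $k$ epochs is $O(k)$.

By Lemma~\ref{lem:test}(ii), the number of sweeps in these epochs is at most $C_2k+C$, plus $2^j$ for each epoch $j$ in which $\cG_{j-1}\cap\cG_j$ fails. By Lemma~\ref{lem:good} its expectation is $O(k)$.

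Next consider the block of epoch $k$, and condition on the past. On $\cA_k$, equations \eqref{eq:tele} and \eqref{eq:init} and the equality $g(\theta)=g^{B^*}(\theta)$ bound its expected sum of gaps by
\begin{equation}\label{eq:block}
m\Loss_n(\hat\lambda_k;\theta^*)+C .
\end{equation}
By Theorem~\ref{thm:quad} this is at most $C+Cn|\hat\lambda_k-\theta^*|^2$. In every case the sum of gaps is at most $Cn$. Taking expectations and using Lemmata~\ref{lem:good} and~\ref{lem:est}, the block contributes at most
\[
C+Cn\,\E_\theta[|\hat\lambda_k-\theta^*|^2;\mathcal E_k]+Cn\,\PP_\theta(\mathcal E_k^c)\le C .
\]
Time $T$ falls within the first $\log_2T+k_0$ epochs, which completes the proof.
\end{proof}

\section{Analysis for Finite Observation Alphabets}\label{a:finite}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We first check the earlier lemmata in this model. Now $M^\lambda_{a,z}(x,x')=W_a(x,z)P_a(x,x')$ and $\mu_a(x)=\sum_zW_a(x,z)\rho(a,z)$. Every parameter counts as separated.

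Lemma~\ref{lem:acoe} is unchanged. The convex solutions with the bound found in its proof form a nonempty compact set for each $\lambda$, and this correspondence has closed graph. By the measurable selection theorem we may choose $h^B_\lambda$ Borel in $\lambda$.

Lemma~\ref{lem:smooth} holds with the same proof. Here $\nu(x)\propto e^{u(x)}W_a(x,z)$ has no parameter, and each observation that is possible under arm $a$ has probability bounded below on $\cP$. In Lemma~\ref{lem:idle} the subsidy is added to the row $\rho(a,\cdot)$. So that lemma holds for almost every pair $(\rho,\theta)$, and we fix a table $\rho$ for which it holds at almost every $\theta$.

For Lemma~\ref{lem:ident}, the second observation has full-rank matrix $W_{a'}$ whichever arm $a'$ is played. Inverting this matrix for each first observation, and then inverting $W_a$, gives
\[
\mathrm{TV}\ge c\sum_{x,x'}|\tilde b(x)\tilde P_a(x,x')-b(x)P_a(x,x')|\ge c'|\tilde P_a-P_a|
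\]
for all $\lambda$, all $\tilde b$ and all $b\in\cP$. This proves both parts. Lemma~\ref{lem:modulus}(i) is unchanged. Hence Lemmata~\ref{lem:lik}--\ref{lem:est} and the bound \eqref{eq:block} hold conditionally on the lattice shifts, with constants that do not depend on the shifts.

What is lost is Lemma~\ref{lem:modulus}(ii), and with it Theorem~\ref{thm:quad}. We replace the theorem by an integrated bound. The inequalities \eqref{eq:rec1} and \eqref{eq:rec2} still hold with $\omega$ constant. Fix $v$, and integrate them in $\lambda$ against a smooth function $\psi\ge0$ that has compact support in $U'$ and equals one on the concentric ball of radius $r$. Moving the second difference from $g$ to $\psi$ shows that $|\int\psi s_j|\le C$. Let $\bar E=\max_{j\le J}\int\psi e_j$. Then \eqref{eq:rec1} gives $\int\psi\alpha_j\le C(1+\bar E)$. By \eqref{eq:rec2} and the Cauchy--Schwarz inequality, $\bar E\le C+CJ\sqrt{1+\bar E}$. So $\bar E\le C(1+J)^2$, and
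\begin{equation}\label{eq:int}
\int\psi(\lambda)\Loss_n(\lambda;\lambda+v)\,d\lambda\le C(1+n|v|^2)\log^2(1/|v|).
\end{equation}

For $x$ in the concentric ball $V$ of radius $r/2$, and $n=2^k$, define
\[
\Xi_k(x)=\int_{|v|\le r/2}n^{d_B/2}(1+n|v|^2)^{-d-2}\Loss_n(x-v;x)\,dv .
\]
By \eqref{eq:int}, $\int_V\Xi_k\le Ck^2$. Hence, for almost every $x\in V$, the series $\sum_kk^{-3-\epsilon}\Xi_k(x)$ converges for every $\epsilon>0$. For such $x$ we have $\sum_{j\le k}\Xi_j(x)=O(k^{3+\epsilon})$. Countably many balls $V$ cover each $\Omega_B$, so for almost every $\theta$ this applies with $B=B^*$ and $x=\theta^*$.

Average Lemma~\ref{lem:est} over the shift. On $\mathcal E_k$ the estimate $\hat\lambda_k$ then has a density at most $Cn^{d_B/2}e^{-cn|\xi-\theta^*|^2}$, supported within distance $2\tau$ of $\theta^*$. By \eqref{eq:block}, block $k$ contributes at most $C+C\,\Xi_k(\theta^*)$ to the regret. The sweeps contribute $O(\log T)$ as before. Summing over $k\le\log_2T+k_0$ proves the theorem.
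\end{proof}

\section{Proof of the Asymptotic Lower Bound}\label{a:lower}

We use the data processing argument of \citet{KCG}. Suppose that $\E_\theta N_a(T)$ and $\E_\lambda[T-N_a(T)]$ are both $o(T^\alpha)$ for every $\alpha>0$. By Markov's inequality, the event $\{N_a(T)\ge T/2\}$ has probability $o(1)$ under $\theta$, and its complement has probability at most $T^{-1+o(1)}$ under $\lambda$. The relative entropy between the two laws of $H_T$ therefore satisfies
\begin{equation}\label{eq:kl}
D(\PP_\theta\Vert\PP_\lambda)\ge(1-o(1))\log T .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
(i) Let $a$ be idle at $\theta$. Form $\lambda$ by replacing $\mu_a$ with a vector $\tilde\mu$ that has $\osc\tilde\mu<\kappa/2$, and whose entries exceed every mean in $\theta$ by more than one. These vectors form a nonempty open set. By Fubini's theorem, for almost every $\theta$ we can choose $\tilde\mu$ so that the rule is good at both $\theta$ and $\lambda$.

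Let $\bar g$ be the stationary mean of $\tilde\mu$ under $P_a$, and let $u=\sum_{t\ge0}(P_a^t\tilde\mu-\bar g)$. Then $\bar g+u=\tilde\mu+P_au$ and $\osc u\le\osc\tilde\mu/\kappa<1/2$. For $a'\ne a$ it follows that $\mu_{a'}+P_{a'}u\le\bar g+u-\frac12$. Telescoping along the hidden chain gives $g(\lambda)=\bar g$ and
\[
R_\lambda(T)\ge\tfrac12\E_\lambda[T-N_a(T)]-C .
\]
Together with Lemma~\ref{lem:idle}(i), this shows that \eqref{eq:kl} applies. Revealing the hidden states can only increase the relative entropy, so $D(\PP_\theta\Vert\PP_\lambda)\le\frac12\|\tilde\mu-\mu_a\|_\infty^2\,\E_\theta N_a(T)$. Now use Lemma~\ref{lem:idle}(i) once more.

The same computation shows that every arm other than $a$ is idle at $\lambda$. The strict inequalities that it uses persist in a neighborhood of $\lambda$, which gives the open set.

(ii) We hide a rare valuable state, as in \citet{Hira}. Let $\theta$ have $\mu_1\equiv1$, $\mu_a\equiv0$ for $a\ge2$, and uniform rows in all its matrices. Then $R_\theta(T)\ge\E_\theta N_2(T)$. For $p\in(0,1)$, form $\lambda$ by setting $\mu_2(m)=2/p$, and by making all rows of all $P_a$ equal to one positive vector with mass $p$ on state $m$.

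From the second round on, $\lambda$ is an i.i.d.\ bandit in which arm $2$ has mean $2$ and the other arms have mean at most $1$. The reward density of arm $2$ is at least $(1-p)\varphi$, and in the first round it is at least $\varphi/2$. So
\[
D(\PP_\theta\Vert\PP_\lambda)\le\log2+\E_\theta N_2(T)\log\frac1{1-p}.
\]
If a rule had regret $O(\log T)$ everywhere, \eqref{eq:kl} would give $\liminf_TR_\theta(T)/\log T\ge1/\log\frac1{1-p}$ for every $p$. Letting $p\to0$ gives a contradiction.
\end{proof}

\end{document}
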